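\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\salg}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[Polar decomposition by an orbit integral]{Polar decomposition of
  scale-homogeneous measures by means of one orbit integral}
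\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let the positive real numbers act measurably on a measurable space,
  and consider a measure for which scaling a set by $t$ multiplies its
  mass by $t^{-\alpha}$, where $\alpha>0$. Evans and Molchanov showed
  that, under suitable conditions, such a measure is the product of an
  angular probability measure and a radial power law. A short proof is
  given that works for every nonzero $\sigma$-finite measure of this
  kind. The radial coordinate is obtained by integrating a bounded,
  positive, integrable function along orbits against a power weight of
  exponent smaller than $\alpha$. No transversal, continuity along
  orbits, completion or projection theorem is needed. The LePage form
  of the Poisson process associated with a strictly stable random
  element of a convex cone follows.
\end{abstract}

\maketitle

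\section{Introduction}

The jumps of an infinitely divisible random element form a Poisson
process whose intensity is the L\'evy measure, and this description
extends from Euclidean space to many semigroups \cite{BCR}. If the
semigroup carries a scaling and the random element is strictly stable,
then the L\'evy measure is homogeneous \cite{DMZ}. Writing it in polar
coordinates turns the jumps into i.i.d.\ marks scaled by a power of the
arrival times of a Poisson process. This is the origin of the series
of LePage, Woodroofe and Zinn \cite{LWZ} for sums and of de Haan
\cite{dH} for maxima.

In $\bR^d$ the radial coordinate is a norm. On an abstract space it
has to be constructed. Evans and Molchanov \cite{EM} do this in two
situations. In \cite[Prop.~2.8]{EM} they start from countably many sets
of finite mass that are stable under enlargement, introduce coordinates
on the cone generated by each set, and rescale and reassemble the
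pieces. In \cite[Th.~2.15]{EM} they assume a measurable transversal and
countably many integrable functions with one-sided continuity along
orbits. They reduce this case to the first by completing the
$\sigma$-algebra and using the measurable projection theorem. (We follow
the numbering and wording of the arXiv version of \cite{EM}.)

Later treatments of tail measures \cite{BHS,DHS} take a countable
family of homogeneous functions as given; in \cite[Th.~2.4]{DHS} a
weighted supremum of these serves as the radius. See \cite{BMM} for the
topological theory. The work closest to ours is that of Hashorva
\cite[Th.~2.2]{Has}, who studies actions of $(0,\infty)^q$ on arbitrary
measurable spaces. He shows that a polar representation exists if and
only if the orbit integral of some positive integrable function, taken
against the radial measure, is finite almost everywhere. When it is
finite, he normalizes to get a probability kernel and takes the medians
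of that kernel as radial coordinates. The finiteness is a hypothesis of
that construction, and it can fail for $q\geq2$.

Section~\ref{sec:polar} shows that, for a one-parameter scaling,
$\sigma$-finiteness is all that is needed. We also integrate along
orbits, but with the exponent $\alpha/2$ in place of $\alpha$. One half
of the integral is then bounded and the other half is integrable, so a
power of the integral is itself a radial coordinate with finite tail
mass. Both results of \cite{EM} follow in a few lines. The zero set
condition in the second of them needs a small correction, which is
explained in Remark~\ref{rem:zero}.

Integration along orbits is an old device for making a function
homogeneous; Rosier \cite{Ros} applies it to Lyapunov functions. The
passage from a radial coordinate to a product measure is also standard,
and we argue as in \cite{EM,DHS}. At the level of measure algebras,
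the fact that a flow which rescales a measure is a translation flow
belongs to the theory of trace-scaling actions \cite{CT}. Our
contribution is the elementary pointwise construction, which relies on
none of these results.

Section~\ref{sec:stable} gives the application to strictly stable
random elements, and Section~\ref{sec:examples} contains examples.

\section{Polar coordinates for scale-homogeneous measures}
\label{sec:polar}

Fix a measurable space $(\bX,\salg)$ and a number $\alpha>0$. Write
$\bR_{++}:=(0,\infty)$, and let
$\theta_\alpha(dt):=\alpha t^{-(\alpha+1)}\,dt$ on $\bR_{++}$.

\begin{definition}
  A \emph{scaling} is a jointly measurable map $(x,t)\mapsto tx$ from
  $\bX\times\bR_{++}$ to $\bX$ with $1x=x$ and $s(tx)=(st)x$. A set
  $B$ is \emph{invariant} if $tB=B$ for all $t>0$. A measure $\nu$ on
  $\bX$ is \emph{$\alpha$-homogeneous} if $\nu(tB)=t^{-\alpha}\nu(B)$
  for all $B\in\salg$ and $t>0$ or, equivalently, if
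  \begin{equation}
    \label{eq:hom}
    \int_\bX f(t^{-1}x)\,\nu(dx)=t^{-\alpha}\int_\bX f\,d\nu
  \end{equation}
  for all measurable $f\geq0$ and $t>0$.
\end{definition}

Here $tB=\{x:\;t^{-1}x\in B\}$ is measurable whenever $B$ is. Negative
exponents are covered by passing to the scaling $(x,t)\mapsto t^{-1}x$.

\begin{definition}
  A probability measure $\pi$ on $\bX$ \emph{represents} $\nu$ if
  $\nu$ is the image of $\pi\otimes\theta_\alpha$ under
  $(x,t)\mapsto tx$, that is, if
  \begin{equation}
    \label{eq:rep-h}
    \int_\bX h\,d\nu=\int_\bX\int_0^\infty h(tx)\,\theta_\alpha(dt)\,\pi(dx)
  \end{equation}
  for all measurable $h\geq0$.
\end{definition}

Taking $h=\one_B$ and replacing $t$ by $t^{-1}$ shows that
\eqref{eq:rep-h} is equivalent to
\begin{equation}
  \label{eq:rep}
  \nu(B)=\alpha\int_0^\infty\pi(tB)\,t^{\alpha-1}\,dt,\qquad B\in\salg.
\end{equation}
A measure of the form \eqref{eq:rep} is nonzero, and a linear change of
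variable shows that it is $\alpha$-homogeneous. The main result is the
following converse.

\begin{theorem}
  \label{thm:main}
  Let $\nu$ be a nonzero, $\sigma$-finite, $\alpha$-homogeneous measure
  on $\bX$.
  \begin{itemize}
  \item[(i)] There is a measurable function $\tau:\bX\to(0,\infty]$
    such that $\tau(sx)=s\tau(x)$ for all $s>0$ and $x\in\bX$, and
    $\nu\{\tau>r\}=r^{-\alpha}$ for all $r>0$.
  \item[(ii)] The invariant set $\bX':=\{\tau<\infty\}$ carries $\nu$.
    With $\bS:=\{\tau=1\}$, the map
    $x\mapsto(\tau(x)^{-1}x,\tau(x))$ is a bimeasurable bijection from
    $\bX'$ onto $\bS\times\bR_{++}$. It sends $\nu$ to
    $\pi\otimes\theta_\alpha$, where $\pi$ is a probability measure on
    $\bS$ that represents $\nu$.
  \end{itemize}
\end{theorem}

\begin{proof}
  (i) By $\sigma$-finiteness, there is a measurable $f:\bX\to(0,1]$
  with $\int f\,d\nu<\infty$. Put $\beta:=\alpha/2$ and
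  \begin{equation}
    \label{eq:g}
    g(x):=\int_0^\infty f(t^{-1}x)\,\beta t^{\beta-1}\,dt\in(0,\infty].
  \end{equation}
  The function $g$ is measurable by Tonelli's theorem, and the
  substitution $t=su$ gives $g(sx)=s^\beta g(x)$. Since $f\leq1$, the
  interval $(0,1]$ contributes at most $1$ to \eqref{eq:g}. Hence, by
  Markov's inequality, Tonelli's theorem and \eqref{eq:hom},
  \begin{align*}
    \nu\{g>2\}
    &\leq\int_\bX\int_1^\infty f(t^{-1}x)\,\beta t^{\beta-1}\,dt\,\nu(dx)\\
    &=\int_1^\infty\beta t^{\beta-\alpha-1}\,dt\int_\bX f\,d\nu<\infty.
  \end{align*}
  Now $\{g^{1/\beta}>r\}=r\{g>1\}$ has mass $cr^{-\alpha}$, where
  $c:=\nu\{g>1\}$. The estimate above gives $c<\infty$. These sets
  increase to $\bX$ as $r\downarrow0$, and $\nu\neq0$, so $c>0$. Take
  $\tau:=c^{-1/\alpha}g^{1/\beta}$.

  (ii) Letting $r\to\infty$ in (i) gives $\nu(\bX\setminus\bX')=0$. The
  stated map and $(u,t)\mapsto tu$ are measurable and inverse to each
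  other. For measurable $A\subseteq\bS$, put
  \[
    \pi(A):=\nu\{x\in\bX':\;\tau(x)^{-1}x\in A,\ \tau(x)>1\}.
  \]
  This is a probability measure by (i). Scaling the set in braces by
  $r$ yields
  \[
    \nu\{x\in\bX':\;\tau(x)^{-1}x\in A,\ \tau(x)>r\}
    =r^{-\alpha}\pi(A)
    =(\pi\otimes\theta_\alpha)(A\times(r,\infty)).
  \]
  The rectangles $A\times(r,\infty)$ have finite mass, are closed under
  intersection and generate the product $\sigma$-algebra, and a
  sequence of them increases to $\bS\times\bR_{++}$. The image of $\nu$
  is therefore $\pi\otimes\theta_\alpha$. Applying the inverse map
  shows that $\pi$ represents $\nu$.
\end{proof}

\begin{remark}
  The set $\bS$ meets each orbit in $\bX'$ exactly once, so a
  measurable transversal is an outcome of the proof. With
  $\beta=\alpha$, formula \eqref{eq:g} would be the orbit integral of
  \cite{Has}, and the estimate would break down because
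  $\int_1^\infty t^{-1}\,dt=\infty$. Theorem~\ref{thm:main} shows that
  the equivalent conditions of \cite[Th.~2.2]{Has} always hold when
  $q=1$.
\end{remark}

The two criteria of Evans and Molchanov now enter only as ways of
ensuring $\sigma$-finiteness. The first is \cite[Prop.~2.8]{EM}.

\begin{proposition}
  \label{prop:sets}
  Let $U_k\in\salg$, $k\in\bN$, satisfy $tU_k\subseteq U_k$ for
  $t\geq1$, and suppose that every orbit meets some $U_k$. A measure
  $\nu$ is nonzero, $\alpha$-homogeneous and finite on each $U_k$ if
  and only if it is represented by a probability measure $\pi$ with
  \[
    \int_0^\infty\pi(tU_k)\,t^{\alpha-1}\,dt<\infty,\qquad k\in\bN.
  \]
\end{proposition}

\begin{proof}
  The sets $n^{-1}U_k$, $n,k\in\bN$, cover $\bX$. So a homogeneous
  measure that is finite on each $U_k$ is $\sigma$-finite, and
  Theorem~\ref{thm:main} applies. Everything else is read off from
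  \eqref{eq:rep}.
\end{proof}

The second is \cite[Th.~2.15]{EM}, here without the assumptions of a
transversal and of one-sided continuity.

\begin{theorem}
  \label{thm:functions}
  Let $\cH$ be a countable family of measurable functions
  $h:\bX\to[0,\infty)$, and put $Z:=\bigcap_{h\in\cH}\{h=0\}$. A
  measure $\nu$ is nonzero, $\alpha$-homogeneous and satisfies
  \begin{equation}
    \label{eq:nu-cond}
    \int_\bX h\,d\nu<\infty,\quad h\in\cH,\qquad\text{and}\qquad\nu(Z)=0
  \end{equation}
  if and only if it is represented by a probability measure $\pi$ such
  that
  \begin{equation}
    \label{eq:pi-int}
    \int_\bX\int_0^\infty h(tx)\,t^{-(\alpha+1)}\,dt\,\pi(dx)<\infty,
    \qquad h\in\cH,
  \end{equation}
  and
  \begin{equation}
    \label{eq:pi-zero}
    \pi(tZ)=0,\qquad t>0.
  \end{equation}
  Moreover, $\pi$ can be chosen to have the same null sets as $\nu$.
\end{theorem}

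\begin{proof}
  \textsl{Sufficiency} is immediate from \eqref{eq:rep-h} and
  \eqref{eq:rep}.

  \textsl{Necessity.} The sets $Z$ and $\{h>1/n\}$ have finite mass and
  cover $\bX$. By Theorem~\ref{thm:main}, some $\pi_0$ represents
  $\nu$. Let $\kappa$ be a probability measure on $\bR_{++}$ with a
  positive density and $\int r^\alpha\,\kappa(dr)=1$, and let $\pi$ be
  the image of $\pi_0\otimes\kappa$ under $(x,r)\mapsto rx$. Then $\pi$
  also represents $\nu$, because \eqref{eq:rep} for $\pi_0$ gives
  \[
    \alpha\int_0^\infty\pi(tB)\,t^{\alpha-1}\,dt
    =\int_0^\infty\nu(r^{-1}B)\,\kappa(dr)=\nu(B).
  \]
  Thus \eqref{eq:pi-int} follows from \eqref{eq:rep-h}. Since $\kappa$
  has a positive density with respect to $\theta_\alpha$, the measures
  $\pi$ and $\nu$ have the same null sets. Finally,
  $\nu(tZ)=t^{-\alpha}\nu(Z)=0$, which gives \eqref{eq:pi-zero}.
\end{proof}

\begin{remark}
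  \label{rem:zero}
  In \cite[Th.~2.15]{EM} it is left implicit that $\nu\neq0$, and
  \eqref{eq:pi-zero} appears in the form $\pi(\widetilde Z)=0$, where
  $\widetilde Z:=\bigcup_{t>0}tZ$. That form implies
  \eqref{eq:pi-zero}, so it is sufficient. Our $\pi$ satisfies it
  whenever $\widetilde Z$ is $\nu$-null, and in particular whenever
  $Z$ is invariant.

  This proviso cannot be removed. If $\widetilde Z$ is measurable and
  $\pi(\widetilde Z)=0$, then \eqref{eq:rep} forces
  $\nu(\widetilde Z)=0$, and this does not follow from the hypotheses
  of \cite{EM}. Take $\bX=\bR_{++}$ with the transversal $\{1\}$,
  $\nu=\theta_\alpha$, and the single continuous function
  $h(x)=|x-1|\,x^{\alpha+1}e^{-x}$. Then $Z=\{1\}$ and
  \eqref{eq:nu-cond} holds, but $\widetilde Z=\bX$. So in general the
  zero set condition has to be read one scale at a time, as in
  \eqref{eq:pi-zero}.
\end{remark}

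\section{LePage series on convex cones}
\label{sec:stable}

\begin{definition}
  A \emph{convex cone} is an abelian measurable semigroup $\bK$ with a
  neutral element $\mathbf e$ and a scaling that acts by automorphisms.
  It is equipped with a measurable automorphism $x\mapsto x^*$ that is
  its own inverse and commutes with the scaling. A random element $\xi$
  is \emph{symmetric} if $\xi^*$ has the law of $\xi$. It is
  \emph{strictly $\alpha$-stable} if, for independent copies
  $\xi',\xi''$ and all $a,b>0$, the sum
  $a^{1/\alpha}\xi'+b^{1/\alpha}\xi''$ has the law of
  $(a+b)^{1/\alpha}\xi$.
\end{definition}

As in \cite[Sec.~3]{EM}, we take for granted that the random elements
under consideration have L\'evy measures on
$\bK':=\bK\setminus\{\mathbf e\}$. These are defined by means of a
family $\hat\bK$ of characters, that is, measurable multiplicative
functions with values in the closed unit disk; see \cite{BCR,DMZ}. We
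use only the following usual rules, which we record as a hypothesis of
this section.

\begin{assumption}
  \label{ass:levy}
  The L\'evy measure of a random element depends only on its law and
  integrates $1-\Re\chi$ for each $\chi\in\hat\bK$. L\'evy measures add
  when independent random elements are added. If $\xi$ has L\'evy
  measure $\nu$, then the L\'evy measures of $a\xi$ and $\xi^*$ are the
  images of $\nu$ under $x\mapsto ax$ and $x\mapsto x^*$.
\end{assumption}

The next result has the conclusion of \cite[Th.~3.11]{EM}. It needs no
transversal, and the characters need be neither countable in number nor
continuous along orbits.

\begin{theorem}
  \label{thm:lepage}
  Suppose that Assumption~\ref{ass:levy} holds and that $\xi$ is
  strictly $\alpha$-stable with a nonzero $\sigma$-finite L\'evy
  measure $\nu$. Then $\nu$ is represented by the law $\pi$ of a random
  element $\eps$ of $\bK'$, and
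  \begin{equation}
    \label{eq:eps}
    \int_0^\infty\bE[1-\Re\chi(t\eps)]\,t^{-(\alpha+1)}\,dt<\infty,
    \qquad\chi\in\hat\bK.
  \end{equation}
  Let $\eps_i$, $i\in\bN$, be i.i.d.\ copies of $\eps$, independent of
  the arrival times $\Gamma_i$ of a unit rate Poisson process. Then the
  points $\Gamma_i^{-1/\alpha}\eps_i$ form a Poisson process with
  intensity $\nu$. For symmetric $\xi$, one may take $\eps$ symmetric.
\end{theorem}

\begin{proof}
  Fix a measurable $B\subseteq\bK'$ and put
  $F(a):=\nu(a^{-1/\alpha}B)\in[0,\infty]$. Stability and
  Assumption~\ref{ass:levy} give $F(a+b)=F(a)+F(b)$. Hence $F$ is
  nondecreasing and $F(a)=aF(1)$, first for rational $a>0$ and then for
  all $a>0$. This says that $\nu$ is $\alpha$-homogeneous.
  Theorem~\ref{thm:main} provides $\pi$, and \eqref{eq:eps} follows
  from \eqref{eq:rep-h} with $h=1-\Re\chi$.

  Marking the points of a Poisson process independently multiplies its
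  intensity by the law of the marks, and a measurable map takes a
  Poisson process to one with the image intensity \cite[Ch.~5]{LP}. So
  the pairs $(\eps_i,\Gamma_i^{-1/\alpha})$ form a Poisson process with
  intensity $\pi\otimes\theta_\alpha$, and the points
  $\Gamma_i^{-1/\alpha}\eps_i$ form one with intensity $\nu$.

  If $\xi$ is symmetric, then $\nu$ is preserved by $x\mapsto x^*$. The
  image $\pi^*$ of $\pi$ under this map then represents $\nu$, and so
  does $(\pi+\pi^*)/2$.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}
  Let $\bX=\bR^d\setminus\{0\}$ with the usual scaling and a norm
  $\|\cdot\|$, and let $\nu$ be a nonzero $\alpha$-homogeneous measure
  with $\nu\{\|x\|>1\}<\infty$. The function
  $f(x)=\min(1,\|x\|^{2\alpha})$ is $\nu$-integrable, and \eqref{eq:g}
  gives $g(x)=\frac43\|x\|^{\alpha/2}$. Thus $\tau$ is a multiple of the
  norm, and we recover the ordinary polar coordinates.
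\end{example}

\begin{example}
  Let $\bX$ consist of the functions $x:[0,\infty)\to\bR$ that are not
  identically zero, with the cylindrical $\sigma$-algebra and pointwise
  scaling. This space has no measurable transversal. Indeed, membership
  in a measurable set depends on countably many coordinates only. If
  $x$ vanishes at those coordinates, then the set contains either all
  or none of the orbit of $x$. Theorem~\ref{thm:main} nevertheless
  applies directly to every nonzero $\sigma$-finite homogeneous measure
  on $\bX$. In particular, it applies to such L\'evy measures of stable
  processes, without the restriction to rational times that is made in
  \cite[Sec.~4]{EM}.
\end{example}

\begin{example}
  On a one-point space, the measure of infinite mass is
  $\alpha$-homogeneous, but there is no finite positive $\tau$ with
  $\tau(sx)=s\tau(x)$. So $\sigma$-finiteness cannot be dropped from
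  Theorem~\ref{thm:main}. The same point, added with mass zero to any
  other space, shows that an invariant null set must in general be
  discarded in part (ii).
\end{example}

\begin{thebibliography}{99}

\bibitem{BMM}
B.~Basrak, N.~Milin\v{c}evi\'c and I.~Molchanov,
\emph{Foundations of regular variation on topological spaces},
arXiv:2503.00921.

\bibitem{BCR}
C.~Berg, J.~P.~R. Christensen and P.~Ressel,
\emph{Harmonic Analysis on Semigroups}, Springer, New York, 1984.

\bibitem{BHS}
M.~Bladt, E.~Hashorva and G.~Shevchenko,
\emph{Tail measures and regular variation},
Electron. J. Probab. \textbf{27} (2022); arXiv:2103.04396.

\bibitem{CT}
A.~Connes and M.~Takesaki,
\emph{The flow of weights on factors of type III},
T\^ohoku Math. J. \textbf{29} (1977), 473--575.

\bibitem{DMZ}
Yu.~Davydov, I.~Molchanov and S.~Zuyev,
\emph{Strictly stable distributions on convex cones},
Electron. J. Probab. \textbf{13} (2008), 259--321.

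\bibitem{DHS}
C.~Dombry, E.~Hashorva and P.~Soulier,
\emph{Tail measure and spectral tail process of regularly varying time
  series}, Ann. Appl. Probab. \textbf{28} (2018), 3884--3921.

\bibitem{EM}
S.~N. Evans and I.~Molchanov,
\emph{Polar decomposition of scale-homogeneous measures with
  application to L\'evy measures of strictly stable laws},
J. Theoret. Probab. \textbf{31} (2018), 1303--1321; arXiv:1509.09261.

\bibitem{dH}
L.~de~Haan,
\emph{A spectral representation for max-stable processes},
Ann. Probab. \textbf{12} (1984), 1194--1204.

\bibitem{Has}
E.~Hashorva,
\emph{Multihomogeneous measures and stochastic polar representations},
arXiv:2608.30059 (2026).

\bibitem{LP}
G.~Last and M.~Penrose,
\emph{Lectures on the Poisson Process},
Cambridge University Press, Cambridge, 2018.

\bibitem{LWZ}
R.~LePage, M.~Woodroofe and J.~Zinn,
\emph{Convergence to a stable distribution via order statistics},
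Ann. Probab. \textbf{9} (1981), 624--632.

\bibitem{Ros}
L.~Rosier,
\emph{Homogeneous Lyapunov function for homogeneous continuous vector
  field}, Systems Control Lett. \textbf{19} (1992), 467--473.

\end{thebibliography}

\end{document}
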